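\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\Cc{{\mathbb{C}}}
\def\Zz{{\mathbb{Z}}}
\def\Fq{{\mathbb{F}_q}}
\def\Sym{{\mathfrak{S}}}
\def\End{{\mathrm{End}}}
\def\Hom{{\mathrm{Hom}}}
\def\Ker{{\mathrm{Ker}}}
\def\sgn{{\mathrm{sgn}}}
\def\CalY{{\mathcal{Y}}}

\begin{document}
\title[A short proof of geometric Schur-Weyl duality]{A short proof of the
geometric Schur-Weyl duality for quotients of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pouchin's bicommutant theorem for quotients of the
positive parts of affine Hecke and $q$-Schur algebras. Two identities in a
single convolution algebra give the general duality, its positive version and
its quotient versions at the same time, with explicit inverse maps. The same
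computation, with one interpolation formula, treats affine flags of length
$d<n$. There the duality fails for $d=1$ and holds for $d\geq 2$, in the latter
case over any commutative ring and for any invertible parameter.
\end{abstract}
\maketitle

\section{Introduction}

Classical Schur-Weyl duality concerns the commuting actions of $GL_d(\Cc)$ and
$\Sym_n$ on $(\Cc^d)^{\otimes n}$: each of the two groups spans the commutant of
the other. It has a quantum version \cite{J} and an affine quantum version
\cite{G,VV,DDF}. In these, the tensor space and the two algebras can be realized
by invariant functions on pairs of flags in dimension $n$, either complete or of
length $d$.

Pouchin \cite{P} proved a bicommutant theorem for such convolution algebras in a
general setting \cite[Theorem 2.1]{P}. His main result \cite[Theorem 6.1]{P} is
that, for $d\geq n$, the duality
\[
\End_{B_\lambda}(C_\lambda)=A_\lambda,\qquad
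\End_{A_\lambda}(C_\lambda)=B_\lambda
\]
holds for certain quotients $A_\lambda$ and $B_\lambda$ of the positive parts of
the affine $q$-Schur and Hecke algebras. His proof splits an endomorphism into
components and shows that each comes from a function which is constant along
fibers. The argument is repeated for subalgebras, and endomorphisms of the
quotient are then lifted to the positive part.

Our aim is to remove all these steps. We place the two algebras and the bimodule
in one convolution algebra, on the disjoint union of the two flag varieties. The
duality then follows from two identities between the graphs of the forgetful
maps. Identities persist in subalgebras and in quotients, so there is nothing to
repeat and nothing to lift. No basis or presentation of any algebra is used. The
formal computation is the classical one for a Morita context \cite{Mo}. The
closest uses of Morita theory that we know are for affine $q$-Schur algebras
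\cite[Chapter 4]{DDF} and for slim cyclotomic $q$-Schur algebras \cite{DDY}; the
latter are related to the affine ones by constructing explicit bases.

For $d<n$, \cite[Theorem 8.1]{P} asserts that the Hecke algebra still maps onto
the commutant of the $q$-Schur algebra. As is recorded in \cite{FH}, a gap in its
proof was pointed out in \cite{F1}. Fu and Hu \cite{FH} recently proved the
affine statement for $d\geq2$, over fields of characteristic zero and away from
roots of unity, settling \cite[Conjecture 3.8.8]{DDF}. They use an extension of
the Auslander-Solberg criterion, the Frobenius property of the affine Hecke
algebra over its center, and the irreducibility criterion for principal series.
Their key step is that a certain idempotent generates the unit ideal at every
height one prime of the center. We replace all this by exhibiting polynomials
without common factor in the ideal generated by the symmetrizers. This works over
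any commutative ring and for any invertible $q$. For $q=1$, Fu \cite{F2} had
treated unique factorization domains and shown that $d=1$ is an exception. We
show that it is also an exception in the setting of \cite{P}.

Section 2 proves the general theorem and Section 3 recalls the flag varieties.
Section 4 deduces the main theorem of \cite{P}. These three sections are
self-contained. Section 5 deals with $d<n$, and needs in addition the standard
description of the affine Hecke algebra. No result of \cite{P} is used.

\section{The duality in a general setting}

Let a group $G$ act on sets $X$ and $Y$. Suppose that we are given:
\begin{itemize}
\item a finite decomposition $Y=\bigsqcup_{i\in I}Y_i$;
\item for each $i$, a $G$-equivariant surjection $\phi_i:X\to Y_i$ all of whose
fibers have the same finite cardinality $m_i$.
\end{itemize}
The remaining hypothesis of \cite{P}, which we drop only in Section 5, is
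\begin{equation}\tag{$*$}
\phi_\omega\text{ is bijective for some }\omega\in I.
\end{equation}
For a $G$-set $Z$, let $\Cc_G(Z)$ be the space of invariant complex functions
supported on finitely many orbits. As is tacit in \cite{P}, we require
convolution on $\Cc_G(X\times X)$ to be defined and unital. This means that $X$
has finitely many orbits and that the stabilizer of a point has only finite
orbits on $X$. The fibers of the $\phi_i$ being finite, the same is then true of
$M=X\sqcup Y$.

Thus $E=\Cc_G(M\times M)$ is an associative algebra for the product
\[
(fg)(L,L'')=\sum_{L'\in M}f(L,L')\,g(L',L'').
\]
Its unit is $1_Y+1_X$, where the orthogonal idempotents $1_Y$ and $1_X$ are the
characteristic functions of the diagonals of $Y$ and $X$. They cut $E$ into four
blocks:
\[
E=\begin{pmatrix}A&C\\ D&B\end{pmatrix}
=\begin{pmatrix}\Cc_G(Y\times Y)&\Cc_G(Y\times X)\\
\Cc_G(X\times Y)&\Cc_G(X\times X)\end{pmatrix}.
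\]
Let $u_i\in C$ be the characteristic function of $\{(\phi_i(L),L):L\in X\}$, and
let $v_i\in D$ be its transpose. Then $u_iv_i$ is $m_i$ times the characteristic
function of the diagonal of $Y_i$, and $v_iu_i$ is the characteristic function of
$\{(L,L'):\phi_i(L)=\phi_i(L')\}$. Hence
\begin{equation}\label{units}
\sum_{i\in I}m_i^{-1}u_iv_i=1_Y,
\qquad\text{and, under $(*)$,}\qquad v_\omega u_\omega=1_X .
\end{equation}

\begin{thm}[Bicommutant theorem]\label{general}
Let $E'$ be a subalgebra of $E$ containing the unit and all the $u_i$ and $v_i$.
Let $\bar E$ be the quotient of $E'$ by any two-sided ideal, with blocks
$\bar A=1_Y\bar E1_Y$, $\bar B=1_X\bar E1_X$ and $\bar C=1_Y\bar E1_X$. Then left
multiplication is an isomorphism
\[
\bar A\simeq\End_{\bar B}(\bar C).
\]
Under $(*)$, right multiplication is an isomorphism
\[
\bar B^{\mathrm{op}}\simeq\End_{\bar A}(\bar C).
\]
\end{thm}

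\begin{proof}
By \eqref{units}, $E'$ contains $1_Y$ and $1_X$, and \eqref{units} holds in
$\bar E$. Let $c\in\bar C$. If $P\in\End_{\bar B}(\bar C)$ then, since
$v_ic\in\bar B$,
\[
P(c)=P\Big(\sum_im_i^{-1}u_i(v_ic)\Big)=\Big(\sum_im_i^{-1}P(u_i)v_i\Big)c .
\]
If $(*)$ holds and $P\in\End_{\bar A}(\bar C)$ then, since $cv_\omega\in\bar A$,
\[
P(c)=P\big((cv_\omega)u_\omega\big)=c\,\big(v_\omega P(u_\omega)\big).
\]
So both maps are surjective. They are injective because
$a=\sum_im_i^{-1}(au_i)v_i$ for $a\in\bar A$, and $b=v_\omega(u_\omega b)$ for
$b\in\bar B$.
\end{proof}

The case $\bar E=E$ is \cite[Theorem 2.1]{P}.

\section{Applications}

Fix a prime power $q$ and integers $n,d\geq1$. The index set $I$ is now the set
$\Lambda(n,d)$ of sequences $\nu=(\nu_1,\dots,\nu_d)$ of non-negative integers
with sum $n$.

\subsection{Finite flags}
Let $G=GL_n(\Fq)$. Let $X$ be the set of complete flags in $\mathbb{F}_q^n$, and
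$Y$ the set of flags
$0=L_0\subseteq L_1\subseteq\dots\subseteq L_d=\mathbb{F}_q^n$.

\subsection{Affine flags}
Let $G=GL_n(\Fq((z)))$. A lattice is a free $\Fq[[z]]$-submodule of rank $n$ of
$\Fq((z))^n$. Let $Y$ be the set of increasing chains of lattices
$(L_k)_{k\in\Zz}$ with $L_{k+d}=z^{-1}L_k$. Let $X$ be the set of increasing
chains with $L_{k+n}=z^{-1}L_k$ and $\dim L_k/L_{k-1}=1$ for all $k$.

\medskip
In both cases, $Y_\nu$ is defined by $\dim L_k/L_{k-1}=\nu_k$ for $1\leq k\leq d$,
and $\phi_\nu$ by
\[
\phi_\nu(L)_0=L_0,\qquad \phi_\nu(L)_k=L_{\nu_1+\dots+\nu_k}\quad(1\leq k\leq d).
\]
Each fiber of $\phi_\nu$ is a product of the varieties of complete flags of the
spaces $\mathbb{F}_q^{\nu_k}$. The group $G$ is transitive on $X$, and the
stabilizers are finite or compact open, hence commensurable with each other. So
we are in the setting of Section 2. If $d\geq n$, then $(*)$ holds with
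$\omega=(1,\dots,1,0,\dots,0)$, and Theorem \ref{general} with $\bar E=E$ is the
duality between the finite or affine $q$-Schur algebra $A$ and Hecke algebra $B$.

\section{Positive parts and quotients}

We work with affine flags and $d\geq n$. Every $L\in M$, complete or not, has a
lattice $L_0$. If $L'_0\subseteq L_0$, then
$L_0/L_0'\simeq\bigoplus_{j=1}^n\Fq[[z]]/(z^{\mu_j})$ for a unique partition
$\mu_1\geq\dots\geq\mu_n\geq0$, called its type. Fix a partition
$\lambda_1\geq\dots\geq\lambda_n\geq0$ and define:
\begin{itemize}
\item $E_+\subseteq E$, the functions supported on the pairs $(L,L')$ with
$L_0'\subseteq L_0$;
\item $I_\lambda\subseteq E_+$, the functions supported on those pairs for which
the type $\mu$ of $L_0/L'_0$ satisfies $\mu_j\geq\lambda_j$ for all $j$.
\end{itemize}
Write $A_+,B_+,C_+$ for the blocks of $E_+$, and $A_\lambda,B_\lambda,C_\lambda$
for those of $E_+/I_\lambda$. These are the objects of \cite{P}. There the
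supports in $Y\times X$ and $Y\times Y$ that are factored out are defined as
images of the one in $X\times X$. This is the same thing, since the $\phi_\nu$
are surjective and preserve $L_0$.

\begin{thm}[Bicommutant theorem for the quotients]\label{main}
The space $E_+$ is an algebra and $I_\lambda$ is a two-sided ideal of it. We have
\[
\End_{B_\lambda}(C_\lambda)=A_\lambda,\qquad
\End_{A_\lambda}(C_\lambda)=B_\lambda^{\mathrm{op}},
\]
and the same holds for $A_+$, $B_+$, $C_+$.
\end{thm}

\begin{proof}
If $f,g\in E_+$ and $f(L,L')g(L',L'')\neq0$, then
$L_0''\subseteq L_0'\subseteq L_0$. So $E_+$ is a subalgebra. Moreover,
$L_0/L'_0$ is a quotient of $L_0/L_0''$ and $L'_0/L''_0$ is a submodule of it.
For a module $N$ of type $\mu$,
\[
\#\{j:\mu_j>k\}=\dim z^kN/z^{k+1}N=\dim(z^kN\cap\Ker\,z).
\]
Thus no part of the type increases on passing to a quotient or a submodule, and
$I_\lambda$ is a two-sided ideal. The unit, the $u_\nu$ and the $v_\nu$ are
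supported on pairs with $L_0=L_0'$, so they lie in $E_+$. Apply Theorem
\ref{general} to $E_+/I_\lambda$ and to $E_+$.
\end{proof}

This proves \cite[Theorem 6.1 and Proposition 5.1]{P}. A sum of ideals
$I_\lambda$, or any other two-sided ideal of $E_+$, would do equally well.

\begin{rem}
Theorem \ref{general} also contains the statement on subvarieties
\cite[Theorem 4.1]{P}. There one has a $G$-stable set $\CalY\subseteq Y\times Y$
containing all pairs $(\phi_i(L),\phi_j(L))$, and the statement presupposes that
$\Cc_G(\CalY)$ is an algebra, that is, that $\CalY$ is a transitive relation. Let
$\pi:M\to Y$ be $\phi_\omega$ on $X$ and the identity on $Y$. Take for $E'$ the
functions supported on $(\pi\times\pi)^{-1}(\CalY)$.
\end{rem}

\section{The case $d<n$}

We return to the algebra $E$ of Section 3, now without $(*)$.

\begin{thm}\label{small}
Let $d<n$. Right multiplication $B^{\mathrm{op}}\to\End_A(C)$ is:
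\begin{enumerate}
\item[(a)] surjective for finite flags;
\item[(b)] bijective for affine flags with $d\geq2$;
\item[(c)] not surjective for affine flags with $d=1$.
\end{enumerate}
\end{thm}

So \cite[Theorem 8.1]{P} is true with exactly one exception. Let $J=DC$ be the
span of the products $gc$ with $g\in D$ and $c\in C$. It is a two-sided ideal of
$B$. We repeat the computation of Section 2, with a central element of $J$ in
place of $1_X$.

\begin{lem}\label{central}
Let $\zeta\in J$ be central in $B$, and let $P\in\End_A(C)$. There exists
$b\in B$ such that $P(c)\zeta=cb$ for all $c\in C$.
\end{lem}

\begin{proof}
The map $c\mapsto c\zeta$ lies in $\End_B(C)$, which is $A$ by Theorem
\ref{general}. So it commutes with $P$. Write $\zeta=\sum_rg_rc_r$. Since
$cg_r\in A$,
\[
P(c)\zeta=P(c\zeta)=\sum_rP\big((cg_r)c_r\big)=c\sum_rg_rP(c_r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(a)]
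The algebra $B=\End_G(\Cc[X])$ is semisimple, so $J=B\zeta$ for a central
idempotent $\zeta$. By \eqref{units} we have $C=CJ$, so $\zeta$ acts as the
identity on $C$. Apply Lemma \ref{central}.
\end{proof}

\subsection{The affine Hecke algebra}
Let $K$ be a commutative ring, $q\in K^\times$, and
$R=K[X_1^{\pm1},\dots,X_n^{\pm1}]$. We use Bernstein's description of the affine
Hecke algebra $H$ of $GL_n$ over $K$ \cite[\S3]{L}. It contains $R$ and the
finite Hecke algebra, with its usual basis $(T_w)_{w\in\Sym_n}$ and generators
$T_i=T_{s_i}$ satisfying $(T_i+1)(T_i-q)=0$. The $T_w$ form a basis of $H$ as a
left or right $R$-module, and
\begin{equation}\label{bern}
T_if-s_i(f)T_i=(1-q)X_{i+1}\frac{f-s_i(f)}{X_i-X_{i+1}}\qquad(f\in R).
\end{equation}
In particular, symmetric Laurent polynomials are central.

For a composition $\nu$ of $n$, let $\Sym_\nu$ be the Young subgroup and
$\Phi_\nu$ the set of pairs $i<j$ lying in the same block of $\nu$. Put
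\[
x_\nu=\sum_{w\in\Sym_\nu}T_w,\qquad f_\nu=\prod_{(i,j)\in\Phi_\nu}(X_i-qX_j),
\qquad \zeta=\prod_{i\neq j}(X_i-qX_j).
\]
The element $\zeta$ is a multiple of every $f_\nu$. It is central in $H$ and is
not a zero divisor.

For affine flags, $B$ is the algebra $H$ with $K=\Cc$ and $q=|\Fq|$ \cite{IM}.
Here $T_w$ is the characteristic function of the pairs with $L_0=L_0'$ whose
flags in $L_n/L_0$ are in relative position $w$. Hence $x_\nu=v_\nu u_\nu\in J$
for all $\nu\in\Lambda(n,d)$.

\begin{lem}\label{interp}
We have $f_\nu\in Hx_\nu H$.
\end{lem}

The proof combines a form of Macdonald's symmetrizer formula
\cite[Chapter 5]{M2} with the classical vanishing property of the top double
Schubert polynomial \cite{M1}. We prove both.

\begin{proof}
By base change from $\Zz[q^{\pm1}]$, we may assume that $K$ is a domain. Let $F$
be the fraction field of $R$ and $Q=F\rtimes\Sym_n$ the skew group ring. By
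Dedekind's lemma, an element of $Q$ is determined by the map $R\to F$ that it
induces. Identify the $H$-module induced from the character $T_i\mapsto-1$ with
$R$. By \eqref{bern}, the action on it gives a homomorphism $H\to Q$ which is the
identity on $R$ and sends
\[
T_i+1\longmapsto\gamma_{i,i+1}(1-s_i),\qquad\text{where }
\gamma_{ij}=\frac{X_i-qX_j}{X_i-X_j}.
\]
Expanding a reduced word shows that $T_w$ maps to
\[
\sgn(w)\Big(\prod_{i<j,\ w^{-1}(i)>w^{-1}(j)}\gamma_{ij}\Big)w
\]
plus an $F$-combination of shorter permutations. So the $T_w$ map to an $F$-basis
of $Q$, and we may regard $H$ as a subring of $Q$.

Now $x_\nu$ is an $F$-combination of elements of $\Sym_\nu$. For
$s_i\in\Sym_\nu$ it lies in $H(T_i+1)$, so
\begin{equation}\label{anti}
x_\nu s_i=-x_\nu .
\end{equation}
It is therefore a left multiple of $\sum_{w\in\Sym_\nu}\sgn(w)w$ by an element of
$F$. Comparing coefficients of the longest element gives
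\[
x_\nu=\frac{f_\nu}{\Delta_\nu}\sum_{w\in\Sym_\nu}\sgn(w)\,w,\qquad
\Delta_\nu=\prod_{(i,j)\in\Phi_\nu}(X_i-X_j).
\]
With new variables $t_1,\dots,t_n$, expand
$\prod_{(i,j)\in\Phi_\nu}(X_i-t_j)=\sum_ra_r(X)b_r(t)$. Then
\[
\sum_ra_r(X)\,x_\nu\,b_r(X)=\frac{f_\nu}{\Delta_\nu}\sum_{w\in\Sym_\nu}\sgn(w)
\prod_{(i,j)\in\Phi_\nu}(X_i-X_{w(j)})\;w=f_\nu .
\]
Indeed, if $w\neq1$ then $w(j)<j$ for some $j$, and the factor indexed by
$(w(j),j)$ vanishes.
\end{proof}

For $1\leq k<n$, write $f_k$ for $f_{(k,n-k)}$.

\begin{lem}\label{coprime}
Let $h\in R$. If $\zeta$ divides $f_kh$ for all $k$, then $\zeta$ divides $h$.
\end{lem}

\begin{proof}
Let $\ell=X_i-qX_j$ be a factor of $\zeta$ and take $k=\min(i,j)$. No factor of
$f_k$ involves both $X_i$ and $X_j$. After the substitution $X_i=qX_j$, each
factor of $f_k$ is still a binomial in two distinct variables with invertible
coefficients. Hence $f_k$ is not a zero divisor modulo $\ell$, and $\ell$ divides
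$h$. Cancel $\ell$ from $\zeta$ and $h$, and repeat with the remaining factors.
\end{proof}

\subsection{The affine duality}

\begin{proof}[Proof of Theorem \ref{small}(b)]
Since $d\geq2$, the set $\Lambda(n,d)$ contains every $(k,n-k,0,\dots,0)$. By
Lemma \ref{interp}, $J$ contains all the $f_k$, and hence $\zeta$. If $Cb=0$,
then $Jb=0$, so $\zeta b=0$ and $b=0$. This proves injectivity.

Let $P\in\End_A(C)$, and take $b\in H$ with $P(c)\zeta=cb$ for all $c$, by Lemma
\ref{central}. Multiplying on the left by $D$ gives $Jb\subseteq H\zeta$. In
particular $f_kb\in\zeta H$ for all $k$. Lemma \ref{coprime}, applied to the
coordinates of $b$ in the left $R$-basis $(T_w)$, gives $b=b'\zeta$ with
$b'\in H$. Thus $(P(c)-cb')\zeta=0$. By \eqref{units}, the map
$c\mapsto(v_\nu c)_\nu$ embeds $C$ in a free $H$-module, so $C$ has no
$\zeta$-torsion. Hence $P(c)=cb'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(c)]
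There is a single index $\nu=(n)$, which we omit. As $uv=m1_Y$ and $vu=x$, the
map $c\mapsto vc$ identifies $C$ with $xH$. An element $a\in A$ then acts as left
multiplication by $m^{-1}vau\in H$. Since $xT_w=q^{l(w)}x$, we have $xH=xR$.

In $Q$, \eqref{anti} gives $xfs_1=-x\,s_1(f)$ for $f\in R$. So right
multiplication by $s_1$ preserves $xH$, and it commutes with $A$. Suppose that it
agrees with right multiplication by some $b\in H$. Then $HxH(s_1-b)=0$, so
$\zeta(s_1-b)=0$ by Lemma \ref{interp}, and $s_1=b\in H$. But
\[
s_1=1-\frac{X_1-X_2}{X_1-qX_2}\,(T_1+1),
\]
and the coefficient of $T_1$ is not in $R$, because $q\neq1$. This is a
contradiction.
\end{proof}

The proof of (b) does not depend on the coefficients. The module in the next
statement is the affine tensor space of \cite{G,VV}, and $A$ is the affine
$q$-Schur algebra.

\begin{thm}
Let $K$ be any commutative ring, $q\in K^\times$ and $n,d\geq2$. Put
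$C=\bigoplus_{\nu\in\Lambda(n,d)}x_\nu H$ and $A=\End_H(C)$. Then right
multiplication is an isomorphism $H^{\mathrm{op}}\simeq\End_A(C)$.
\end{thm}

\begin{proof}
Put $B=H$ and $D=\Hom_H(C,H)$. For $g\in D$ and $c\in C$, let $gc=g(c)\in H$, and
let $cg\in A$ be the map $c'\mapsto c\,g(c')$. Then $(cg)c'=c(gc')$, and
$\End_B(C)=A$ by definition, so Lemma \ref{central} holds with the same proof.
The two-sided ideal $J=DC$ contains each $x_\nu$, as one sees by projecting $C$
onto $x_\nu H\subseteq H$. Finally, $C$ is a submodule of a free $H$-module.
These facts and Lemmas \ref{interp} and \ref{coprime} are all that was used in
the proof of Theorem \ref{small}(b).
\end{proof}

\end{document}
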